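\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}

\title[Sharp conditions for null-controllability]{Sharp geometric conditions for the null-controllability of hypoelliptic quadratic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how sparse a control region can be for the parabolic equation associated with an accretive quadratic operator with zero singular space. We prove null-controllability in any positive time from sets whose gaps near $x$ have size $|x|\eta(|x|)$, under an integral condition on $\eta$. For operators with a sectorial principal part, which include the Ornstein-Uhlenbeck and Kramers-Fokker-Planck operators, we find the exact threshold. If the Kalman index $\kappa$ is zero, as for the harmonic oscillator, it is $\eta\to0$. This answers a question of Alphonse and Seelmann. If $\kappa\geq1$, sublinear gaps may destroy null-controllability in every time, and the threshold is the convergence of $\int^{\infty}\eta(r)^{1/\kappa}\,dr/r$. In dimension one, we characterize all the measurable sets from which null-controllability holds in any positive time.
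\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Null-controllability from sparse control regions}

This article is concerned with the controlled equation
\begin{equation}\label{syst}
\left\{\begin{array}{ll}
(\partial_t+P)f(t,x)=u(t,x)\mathbf 1_\omega(x), & x\in\R^n,\ t>0,\\
f|_{t=0}=f_0\in L^2(\R^n). &
\end{array}\right.
\end{equation}
Here $\omega\subset\R^n$ is measurable, and $P=q^w(x,D_x)$ is the Weyl quantization of a complex quadratic form $q$ on $\R^{2n}$. Unless otherwise stated, \emph{we assume that $\re q\geq0$ and that the singular space of $q$ is zero} (see Section~\ref{facts}). The basic examples are the harmonic oscillator $-\Delta+|x|^2$ and the Kramers-Fokker-Planck operator
\begin{equation}\label{KFP}
-\partial_v^2+\frac{v^2}{4}+v\partial_x-\alpha x\partial_v,\qquad (v,x)\in\R^2,\quad \alpha\in\R\setminus\{0\}.
\end{equation}

\begin{definition}[Null-controllability]
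Equation \eqref{syst} is null-controllable from $\omega$ in time $T>0$ if every $f_0\in L^2(\R^n)$ admits a control $u\in L^2((0,T)\times\R^n)$ for which the mild solution vanishes at time $T$.
\end{definition}

By duality \cite[Theorem~2.44]{Coron}, this is equivalent to the observability estimate
\begin{equation}\label{obs}
\exists C_T>0,\ \forall g\in L^2(\R^n),\quad \|e^{-TP^*}g\|_{L^2(\R^n)}^2\leq C_T\int_0^T\|e^{-tP^*}g\|_{L^2(\omega)}^2\,dt .
\end{equation}

Beauchard and Pravda-Starov \cite{BP} proved that \eqref{syst} is null-controllable in any positive time when $\omega$ contains a ball of fixed radius within a fixed distance of every point. Later works consider sets satisfying
\begin{equation}\label{thick}
\forall x\in\R^n,\quad |\omega\cap B(x,\rho(x))|\geq\gamma(x)\,|B(x,\rho(x))|.
\end{equation}
Beauchard, Jaming and Pravda-Starov \cite{BJP} treated constant $\rho$ and $\gamma$. Martin and Pravda-Starov \cite{MP} allowed $\rho(x)\lesssim(1+|x|)^{\delta}$ with $\delta<1$. Dicke, Seelmann and Veseli\'c \cite{DSV1,DSV2} allowed in addition $\log(1/\gamma(x))\lesssim(1+|x|)^{a}$, provided that $a+\delta<1$. For the harmonic oscillator, Alphonse and Seelmann \cite{AS} reached a constant density at the scale
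\[
\rho(x)\lesssim\frac{|x|}{\log|x|\,(\log\log|x|)^{\alpha}},\qquad \alpha>2,
\]
for large $|x|$, and raised the question whether every sublinear scale is admissible. In the other direction, Miller \cite{Mi08} showed that the harmonic heat equation is never null-controllable from a subset of a half-space. All these positive results combine a spectral inequality for Hermite functions with the Lebeau-Robbiano method \cite{LR,Mi10,DM}. To our knowledge, no sharp condition on $\omega$ was known, even for the harmonic oscillator on the line.

We show that the answer to the question of Alphonse and Seelmann is positive for the harmonic oscillator, and negative for the Kramers-Fokker-Planck operator. For a class of operators containing both, we determine exactly which scales are admissible. In dimension one, we give a necessary and sufficient condition on $\omega$, valid for every $q$.

\subsection{Some facts about quadratic differential operators}\label{facts}

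We write $\langle\cdot,\cdot\rangle$ for the bilinear scalar product on $\C^n$, and
\[
q(x,\xi)=\langle Q\xi,\xi\rangle+2\langle Bx,\xi\rangle+\langle Vx,x\rangle,\qquad Q=Q_1+iQ_2,\quad B=B_1+iB_2,
\]
where $Q,V$ are symmetric and $Q_j,B_j$ are real. The Hamilton map of $q$ is
\[
F(x,\xi)=(Bx+Q\xi,\,-Vx-B^T\xi).
\]
The polarized form of $q$ is $q(X,Y)=\sigma(X,FY)$, where $\sigma((x,\xi),(y,\theta))=\langle\xi,y\rangle-\langle x,\theta\rangle$. The singular space \cite{HP} is the set of real vectors annihilated by all the matrices $\re F(\im F)^j$, $j\geq0$. Since it is zero, there is a smallest integer $k_0\geq0$ such that
\begin{equation}\label{k0}
\bigcap_{j=0}^{k_0}\Ker\big[\re F(\im F)^j\big]=\{0\}.
\end{equation}
The operator $P$ generates a contraction semigroup $(e^{-tP})_{t\geq0}$ on $L^2(\R^n)$, and $P^*=\overline q^{\,w}$, see \cite{Ho95}.

We say that $q$ has a \emph{sectorial principal part} if $|\im q(0,\xi)|\leq C\re q(0,\xi)$ on $\R^n$, that is, if $\Ker Q_1\subset\Ker Q_2$. This holds whenever the second order part of $P$ has real coefficients. In this case we set
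\[
\V_j=\Ran Q_1+B_2\Ran Q_1+\dots+B_2^j\Ran Q_1 ,
\]
and we define the \emph{Kalman index} $\kappa$ of $q$ as the smallest integer with $\V_\kappa=\R^n$.

This index exists, and $\kappa\leq k_0$. Indeed, $\re q\geq0$ forces $\Ker Q_1\subset\Ker B_1^T$. So if $\xi\in\Ker Q_1$, then $\re F(0,\xi)=0$ and $\im F(0,\xi)=(0,-B_2^T\xi)$. For $\xi\perp\V_{k_0}$, the vector $(0,\xi)$ therefore lies in the intersection \eqref{k0}, and $\xi=0$.

The index $\kappa$ vanishes exactly when $Q_1$ is positive definite, and it equals $1$ for \eqref{KFP}. Orthonormal coordinates on $\R^n$ are called \emph{adapted} if each $\V_j$ is spanned by the first $\dim\V_j$ basis vectors.

\subsection{Statements of the main results}

\subsubsection{Null-controllability from sets with sublinear gaps}

In the whole article, $\eta:[0,\infty)\to(0,\infty)$ is a non-increasing function.

\begin{definition}\label{defthick}
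A measurable set $\omega$ is $\eta$-thick if \eqref{thick} holds for some functions $\rho:\R^n\to[1,\infty)$ and $\gamma:\R^n\to(0,1]$ such that, for some $K>0$,
\[
\forall x\in\R^n,\quad \rho(x)\log\frac{e}{\gamma(x)}\leq K(1+|x|)\,\eta(|x|).
\]
\end{definition}

For $\nu=0$ or $\nu\geq1$, we consider the condition
\begin{equation}\label{Dini}\tag{$D_\nu$}
\lim_{r\to\infty}\eta(r)=0\quad\text{if }\nu=0,\qquad\qquad
\int_1^\infty\eta(r)^{1/\nu}\,\frac{dr}{r}<\infty\quad\text{if }\nu\geq1.
\end{equation}

\begin{theorem}\label{thmA}
Let $\nu=2k_0$, or let $\nu=\kappa$ if $q$ has a sectorial principal part. If $\eta$ satisfies \eqref{Dini}, then \eqref{syst} is null-controllable from every $\eta$-thick set in any positive time.
\end{theorem}

The conditions of \cite{BP,BJP,MP,DSV1,DSV2} recalled above correspond to $\eta(r)=(1+r)^{-\eps}$, which satisfies \eqref{Dini} for every $\nu$. (Radii smaller than the stated upper bounds can be enlarged by Vitali's covering lemma.) For the harmonic oscillator, Theorem~\ref{thmA} allows any scale $\rho(x)=o(|x|)$ at constant density.

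\subsubsection{Lack of null-controllability beyond the threshold}

We call $\eta$ \emph{slowly varying} if $\eta(2r)/\eta(r)\to1$ as $r\to\infty$. This covers the constants and the negative powers of iterated logarithms.

\begin{theorem}\label{thmB}
Assume that $q$ has a sectorial principal part and Kalman index $\kappa\geq1$. Let $\eta$ be slowly varying and set, in adapted coordinates,
\[
\omega_\eta=\big\{x\in\R^n:\ |x_n|>(1+|x_1|)\,\eta(|x_1|)\big\}.
\]
Then $\omega_\eta$ is $\eta$-thick, and the following alternative holds.
\begin{itemize}
\item[$(i)$] If $\int_1^\infty\eta(r)^{1/\kappa}\,dr/r<\infty$, then \eqref{syst} is null-controllable from $\omega_\eta$ in any positive time.
\item[$(ii)$] Otherwise, \eqref{syst} is not null-controllable from $\omega_\eta$ in any time. More precisely, no control steers $f_0(x)=e^{-|x|^2}$ to zero.
\end{itemize}
\end{theorem}

For instance, the Kramers-Fokker-Planck equation is null-controllable from
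\[
\Big\{(v,x)\in\R^2:\ |x|>\frac{1+|v|}{\log^{\beta}(e+|v|)}\Big\}
\]
in every time if $\beta>1$, and in no time if $0\leq\beta\leq1$.

Assertion $(ii)$ is a quantitative backward uniqueness property in the thin region $\R^n\setminus\omega_\eta$. Its prototype is the heat equation in a half-line, a half-space or a wide cone \cite{MZ,ESS,LS}. The point here is that, at short time scales, a degenerate operator sees a thin region as a wide cone.

\subsubsection{A necessary and sufficient condition in dimension one}

Consider the condition
\begin{equation}\label{N}
\forall\eps>0,\ \exists R>0,\ \forall|x|\geq R,\quad |\omega\cap B(x,\eps|x|)|\geq e^{-\eps|x|^2}.
\end{equation}

\begin{theorem}\label{thmC}
If \eqref{syst} is null-controllable from $\omega$ in any positive time, then \eqref{N} holds. When $n=1$, the converse is true.
\end{theorem}

In dimension one, the range $a+\delta<1$ of \cite{DSV1,DSV2} is thus replaced by $\delta<1$ and $a<2$. The three theorems also give the exact threshold on the scale.

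\begin{corollary}\label{corthr}
Assume that $q$ has a sectorial principal part, and let $\eta$ be slowly varying. Equation \eqref{syst} is null-controllable from every $\eta$-thick set in any positive time if and only if $(D_\kappa)$ holds.
\end{corollary}

Indeed, only the necessity for $\kappa=0$ remains to be checked. If $\inf\eta>0$, a half-space is $\eta$-thick and violates \eqref{N}.

Two questions are left open when $n\geq2$. We do not know whether the exponent $2k_0$ is optimal for symbols whose principal part is not sectorial. Nor do we claim that the dependence on the density $\gamma$ in Definition~\ref{defthick} is optimal.

\subsubsection{Outline of the work}
Section~\ref{secLR} states a general observability estimate, from which Theorem~\ref{thmA} is derived in Section~\ref{secA}. The negative results are proved in Section~\ref{secB}, and the one-dimensional case is treated in Section~\ref{secC}. Section~\ref{secapp} applies the results to Ornstein-Uhlenbeck and Fokker-Planck equations. The appendix (Section~\ref{app}) contains the proof of the general estimate and some auxiliary lemmas.

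We write $\|\cdot\|$ for the norm of $L^2(\R^n)$ and $(f,g)=\int fg\,dx$, without conjugation. The letters $c,C$ denote positive constants that may change from line to line.

\section{A Lebeau-Robbiano method with Gaussian weights}\label{secLR}

The following statement plays the role of \cite[Theorem~2.1]{BP}.

\begin{theorem}\label{thmLR}
Let $(U(t))_{t\geq0}$ be a contraction semigroup on $L^2(\R^n)$ whose kernels $K_t(x,y)$, $0<t\leq t_0$, are entire in $x$. Let $m\geq1$ and $-m\leq p\leq1$ be such that $\nu=(m-p)/2$ belongs to $\{0\}\cup[1,\infty)$. Assume that, for $0<t\leq t_0$ and $x,w,y\in\R^n$,
\begin{align}
|K_t(x+iw,y)|&\leq C_0t^{-N}\exp\big(C_0t^{-m}|w|^2+C_0t^{2-p}|x|^2-c_0t^{-p}|x-y|^2\big),\label{K1}\\
|K_t(x,y)|&\leq C_t\exp\big(-c_t(|x|^2+|y|^2)\big),\label{K2}
\end{align}
with positive constants, of which only $C_t$ and $c_t$ depend on $t$. If $\eta$ satisfies \eqref{Dini} and $\omega$ is $\eta$-thick, then
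\[
\forall T>0,\ \exists C_T>0,\ \forall g\in L^2(\R^n),\quad \|U(T)g\|\leq C_T\int_0^T\|U(t)g\|_{L^2(\omega)}\,dt .
\]
\end{theorem}

The proof is given in Section~\ref{appLR}. It iterates an estimate over shrinking time steps, as in \cite{LR,Mi10,BP}, but Gaussian weights replace the spectral projections. An error created near the origin is then not charged for the large gaps of $\omega$ far away. The off-diagonal decay in \eqref{K1} is what keeps it localized.

\section{Proof of null-controllability from sets with sublinear gaps}\label{secA}

\subsection{The Mehler symbol}

By H\"ormander's Mehler formula \cite[Theorem~4.2]{Ho95}, for small $t>0$ the Weyl symbol of $e^{-tP}$ is
\[
(\det\cos tF)^{-1/2}e^{-\mu_t(X,X)},\qquad \mu_t(X,Y)=\sigma(X,\tan(tF)Y).
\]
The bilinear form $\mu_t$ is symmetric, and $|\mu_t(X,Y)|\leq Ct|X||Y|$. Short-time smoothing estimates of the type of \eqref{Elow} below go back to \cite{HPV1,HPV2}. We give a proof because we shall refine it.

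We use the following fact. If $A,G$ are complex matrices with $\bigcap_{j\leq k}\Ker(GA^j)=\{0\}$, then for small $t$,
\begin{equation}\label{kalman}
\int_{-t}^t|Ge^{sA}Y|^2ds\geq c\,t^{2k+1}|Y|^2 .
\end{equation}
Indeed, by scaling and equivalence of norms, the Taylor polynomial of degree $k$ of $Ge^{sA}Y$ has a squared $L^2(-t,t)$ norm comparable to $\sum_{j\leq k}t^{2j+1}|GA^jY|^2$. The squared norm of the remainder is $O(t^{2k+3})|Y|^2$.

Fix a real vector $X=(\bar x,\xi)$ and set
\[
E=\re\mu_t(X,X),\qquad Y(s)=e^{isF}(\cos tF)^{-1}X,\qquad e(s)^2=(\re q)\big(Y(s),\overline{Y(s)}\big).
\]
We have $Y(\pm t)=X\pm i\tan(tF)X$ and $\frac{d}{ds}\sigma(\overline Y,Y)=2ie(s)^2$. Integrating over $(-t,t)$ gives
\begin{equation}\label{Eid}
E=\frac12\int_{-t}^te(s)^2ds .
\end{equation}
If $\re F\,F^jZ=0$ for $0\leq j\leq k_0$, then $F^jZ=(i\im F)^jZ$ for these $j$, by induction, and $Z=0$ by \eqref{k0}. The matrix of $\re q$ has the same kernel as $\re F$. So \eqref{kalman} applies with $G$ the square root of this matrix and $A=iF$, and
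\begin{equation}\label{Elow}
E\geq c\,t^{2k_0+1}|X|^2 .
\end{equation}

\begin{lemma}\label{lemmu}
Let $(m,p)=(2k_0+1,1-2k_0)$, or let $(m,p)=(2\kappa+1,1)$ if $q$ has a sectorial principal part. Set $E^*=E+t^{2-p}|\bar x|^2$. Then, for small $t$ and all $\theta\in\R^n$,
\[
t^m|\xi|^2\leq CE^*,\qquad |\mu_t((0,\theta),X)|\leq Ct^{p/2}|\theta|\sqrt{E^*}.
\]
\end{lemma}

\begin{proof}
The first case follows from \eqref{Elow}. In the sectorial case, let $G=Q_1^{1/2}$ and $Y=(Y_x,Y_\xi)$. Since $\Ker Q_1$ is contained in $\Ker Q_2$ and in $\Ker B_1^T$, the equation $\dot Y=iFY$ yields
\begin{equation}\label{ode}
|\dot Y_x|+|\dot Y_\xi-B_2^TY_\xi|\leq C(|GY_\xi|+|Y_x|).
\end{equation}
The triangle inequality for the seminorm $(\re q)^{1/2}$ gives $|GY_\xi|\leq e+C|Y_x|$. As $Y_x(t)+Y_x(-t)=2\bar x$, we deduce from \eqref{Eid} and \eqref{ode} that
\[
\sup_{[-t,t]}|Y_x|\leq|\bar x|+C\sqrt{tE}+Ct\sup_{[-t,t]}|Y_x| .
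\]
For small $t$, it follows that $\int_{-t}^t(|GY_\xi|^2+|Y_x|^2)ds\leq CE^*$. Then \eqref{ode} implies
\[
|Y_x(t)-Y_x(-t)|+\sup_{|s|\leq t}|Y_\xi(s)-e^{sB_2^T}Y_\xi(0)|\leq C\sqrt{tE^*}.
\]
This proves the second estimate, because $2i\mu_t((0,\theta),X)=\langle\theta,Y_x(t)-Y_x(-t)\rangle$. It also gives $\int_{-t}^t|Ge^{sB_2^T}Y_\xi(0)|^2ds\leq CE^*$, hence $t^{2\kappa+1}|Y_\xi(0)|^2\leq CE^*$ by \eqref{kalman}. The first estimate follows, since $2\xi=Y_\xi(t)+Y_\xi(-t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{seckernel}

With $X=(\frac{x+y}{2},\xi)$, the kernel of $e^{-tP}$ is
\[
K_t(x,y)=(2\pi)^{-n}(\det\cos tF)^{-1/2}\int_{\R^n}e^{i\langle x-y,\xi\rangle-\mu_t(X,X)}d\xi .
\]
It is a constant times the exponential of a quadratic form in $(x,y)$. By \eqref{Elow}, it is also a Schwartz function, so \eqref{K2} holds. The same formula extends $K_t$ holomorphically in $t$ near each small $t>0$, and \eqref{K2} remains true locally uniformly there.

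To prove \eqref{K1}, replace $x$ by $x+iw$ and shift the contour from $\xi$ to $\xi+i\theta$. With $Z=(w/2,\theta)$, the real part of the exponent becomes
\[
-\langle x-y,\theta\rangle-\langle w,\xi\rangle-E+2\im\mu_t(Z,X)+\re\mu_t(Z,Z).
\]
By Lemma~\ref{lemmu}, both $|\langle w,\xi\rangle|$ and $|\mu_t((w,0),X)|\leq Ct|w||X|$ are at most $Ct^{-m/2}|w|\sqrt{E^*}$. Using the second estimate of that lemma as well, we bound the exponent by
\[
-\frac E2+\frac{t^{2-p}}{8}|x+y|^2-\langle x-y,\theta\rangle+C_1t^p|\theta|^2+C_1t^{-m}|w|^2 .
\]
Choose $\theta=(x-y)/(2C_1t^p)$, use $|x+y|^2\leq8|x|^2+2|x-y|^2$, and integrate $e^{-E/2}$ in $\xi$ by means of \eqref{Elow}. This gives \eqref{K1} for small $t$.

In the two cases of Lemma~\ref{lemmu}, $(m-p)/2$ equals $2k_0$ and $\kappa$ respectively. The symbol $\overline q$ satisfies the same assumptions as $q$, with the same indices. Theorem~\ref{thmLR} applied to $e^{-tP^*}$ therefore gives \eqref{obs}. \qed

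\section{Proofs of the lack of null-controllability}\label{secB}

\subsection{Gaussian solutions and the necessary condition}\label{secgauss}

In this paragraph, $\tilde q$ is an arbitrary complex quadratic form, with matrices $\tilde Q,\tilde B,\tilde V$. Let $\Phi_s(x,z)$ be a quadratic form in $x$ and a parameter $z$. The function $g=\exp(\Phi_s+c_s)$ solves $\partial_sg=\tilde q^wg$ as soon as
\[
\partial_s\Phi_s=\tilde q(x,-i\nabla_x\Phi_s),\qquad \dot c_s=-\Tr(\tilde Q\nabla_x^2\Phi_s)-i\Tr\tilde B .
\]
This is an ordinary differential equation in a finite-dimensional space, with a polynomial right-hand side. Local existence and continuous dependence give the two facts below. In both, $\mathcal R_s$ is the sum of a constant and of a quadratic form in $x$ and the parameter, and the bounds hold for complex $x$. We write $x=(x_1,x')$.

\begin{itemize}
\item[(G1)] For $X=(y,\xi)\in\R^{2n}$, let $\varphi_X(x)=\pi^{-n/4}e^{-|x-y|^2/2+i\langle\xi,x\rangle}$. Uniformly for $\tilde q$ in a bounded set and for small $s\geq0$, there is a solution $g(s)=\varphi_Xe^{\mathcal R_s}$ with $|\mathcal R_s|\leq Cs(1+|x|^2+|X|^2)$.
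\item[(G2)] Let $a\in\C$ and $\Lambda,\eps'>0$. If $\tilde q$ is close enough to $a\xi_1^2$, then for $\zeta\in\C^n$ there is a solution on $[0,\Lambda]$ of the form
\[
g(s,x)=\exp\Big(-\frac{\langle x',x'\rangle}4+\langle\zeta,x\rangle-as\zeta_1^2+\mathcal R_s\Big),\qquad \mathcal R_0=0,\quad|\mathcal R_s|\leq\eps'(1+|x|^2+|\zeta|^2).
\]
\end{itemize}

\begin{proof}[Proof of the necessity of \eqref{N}]
Apply (G1) with $\tilde q=-\overline q$ to $g(t)=e^{-tP^*}\varphi_{(y,0)}$. For small $T$ and $0\leq t\leq T$, we get
\[
\|g(T)\|^2\geq C^{-1}e^{-CT|y|^2},\qquad |g(t,x)|^2\leq Ce^{CT|y|^2-|x-y|^2/2},
\]
with $C$ independent of $T$. For every $\eps>0$, the estimate \eqref{obs} thus implies
\[
e^{-2CT|y|^2}\leq C_T'\big(|\omega\cap B(y,\eps|y|)|+e^{-\eps^2|y|^2/4}\big).
\]
It suffices to choose $T$ with $2CT<\min(\eps,\eps^2/4)$.
\end{proof}

\subsection{Propagation of smallness for a perturbed heat equation}

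Fix $n\geq2$ and $a\in\C$ with $\re a>0$. Given $0<\eps\leq1$ and $R\geq1$, we call \emph{$(\eps,R)$-trajectory} a mild solution of $\partial_tf+\tilde q^wf=u$ on $[0,\infty)$ such that:
\begin{itemize}
\item $\re\tilde q\geq0$, and the coefficients of $\tilde q-a\xi_1^2$ have modulus at most $\eps$;
\item $\|f(t)\|\leq1$ for all $t$, and $\int_0^\infty\|u(t)\|dt\leq1$;
\item $u$ vanishes on $\Omega=\{0<x_1<2R,\ |x'|<x_1/\eps\}$.
\end{itemize}
The transpose $P'$ of $\tilde q^w$ has symbol $\tilde q(x,-\xi)$. Suppose that $\partial_sg=P'g$ on $[0,\Lambda]$, and that $\chi(x)g(s,x)$ is a $C^1$ family of Schwartz functions. Differentiating $(f(t+s),\chi g(s))$ in $s$, we obtain
\begin{multline}\label{dual}
(f(t),\chi g(0))=(f(t+\Lambda),\chi g(\Lambda))\\
+\int_0^\Lambda\big(f(t+s),[P',\chi]g(s)\big)ds-\int_0^\Lambda\big(u(t+s),\chi g(s)\big)ds .
\end{multline}

We measure the size of $f$ near the point $re_1$ by testing it against entire functions $g$:
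\[
\|g\|_{r,\alpha}=\sup_{x,w\in\R^n}|g(x+iw)|\exp\Big(\alpha|x-re_1|^2-\frac{|w|^2}{3\alpha}\Big),\qquad
N_{r,\alpha}(f)=\sup_{\|g\|_{r,\alpha}\leq1}|(f,g)| .
\]
Set $\delta=1/3000$. The first lemma propagates smallness backward in time, with a loss in the exponent. The second one recovers this loss by passing to a smaller scale.

\begin{lemma}\label{lemtime}
There exist $s_0,r_0>0$, depending only on $a$ and $n$, with the following property. If $f$ is an $(\eps,R)$-trajectory, $r_0\leq r\leq R$ and $t\geq0$, then
\[
N_{r,1/3}(f(t+s_0))\leq e^{-r^2/5}\quad\Longrightarrow\quad N_{r,1/9}(f(t))\leq e^{-2\delta r^2}.
\]
\end{lemma}

\begin{proof}
Let $X_r=(re_1,0)$ and $|X-X_r|\leq r/10$. Then
\[
|\varphi_X(x+iw)|\leq\exp\Big(-\frac25|x-re_1|^2+\frac34|w|^2+\frac{r^2}{50}\Big).
\]
For $s_0$ small enough, the solution of $\partial_sg=P'g$ given by (G1) therefore satisfies $\|g(s)\|_{r,1/3}\leq Ce^{r^2/25}$ on $[0,s_0]$. Since $\Omega$ contains $B(re_1,r/2)$, the norm of $g(s)$ in $L^2(\R^n\setminus\Omega)$ is at most $Ce^{r^2/25-r^2/14}$. From \eqref{dual} with $\chi=1$ and $\Lambda=s_0$, we get
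\[
|(f(t),\varphi_X)|\leq Ce^{-r^2/32},\qquad |X-X_r|\leq r/10.
\]
For the other values of $X$, we use $|(f(t),\varphi_X)|\leq1$.

Now let $\|h\|_{r,1/9}\leq1$. Shifting the contour by $-i\xi/7$, where $X=(y,\xi)$, gives $|(h,\overline{\varphi_X})|\leq Ce^{-|X-X_r|^2/14}$. The inversion formula $h=(2\pi)^{-n}\int(h,\overline{\varphi_X})\varphi_X\,dX$ then yields $|(f(t),h)|\leq Cr^{2n}e^{-r^2/1400}$. This is less than $e^{-2\delta r^2}$ for large $r$.
\end{proof}

\begin{lemma}\label{lemscale}
There exist $M\geq4$, $\eps\in(0,1]$ and $R_0$, depending only on $a$ and $n$, with the following property. Let $f$ be an $(\eps,R)$-trajectory with $R\geq R_0$, and let $r=R/M$. If $N_{R,1/8}(f(t))\leq e^{-\delta R^2}$ for all $t\geq t_1$, then $N_{r,1/3}(f(t))\leq e^{-r^2/5}$ for all $t\geq t_1$.
\end{lemma}

\begin{proof}
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define
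\[
\chi(x_1)=\chi_0(x_1)-\frac1{\sqrt{2\pi}}\int_{-\infty}^{x_1}e^{-(s-R)^2/2}ds .
\]
We have $|\chi|\leq Ce^{-d^2/2}$, where $d$ is the distance from $x_1$ to $[0,R]$. Fix $t\geq t_1$ and consider the entire function
\[
G(\zeta)=\big(f(t),\chi\,e^{-|x'|^2/4+\langle\zeta,x\rangle}\big).
\]
We only use it for $0\leq\re\zeta_1\leq R$ and $\zeta'\in i\R^{n-1}$. There, the Cauchy-Schwarz inequality gives
\begin{equation}\label{Gtriv}
|G(\zeta)|\leq CR^{1/2}e^{2R\re\zeta_1}.
\end{equation}
Choose $\vartheta\in(0,\pi/2)$ and $a_0>0$ such that $\re(a\zeta_1^2)\geq a_0|\zeta_1|^2$ for $|\arg\zeta_1|\leq\vartheta$.

\medskip
\noindent\emph{Step 1}: We find $c_*\in(0,1/8]$, depending only on $a$ and $n$, such that for every $\eps_1>0$, if $\eps$ is small enough and $R$ is large enough, then
\begin{equation}\label{Gsect}
|G(\zeta)|\leq e^{\eps_1R^2}\quad\text{for }|\zeta_1|,|\zeta'|\leq c_*R,\ |\arg\zeta_1|\leq\vartheta .
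\end{equation}
We apply \eqref{dual} to the solution of $\partial_sg=P'g$ given by (G2), with $\eps'$ small. The constants $C$ in this step do not depend on $c_*,\Lambda,\eps',\eps,R$. For real $x$,
\[
|\chi g(s)|\leq C\exp\Big(-\frac{d^2}2-\frac{|x'|^2}4+x_1\re\zeta_1-a_0s|\zeta_1|^2+\eps'(|x|^2+R^2)\Big).
\]
The first term in \eqref{dual} is thus bounded by
\[
CR^{1/2}\exp\big(2R|\zeta_1|-a_0\Lambda|\zeta_1|^2+C\eps'R^2\big)\leq CR^{1/2}\exp\Big(\frac{R^2}{a_0\Lambda}+C\eps'R^2\Big).
\]

Outside $\Omega$, we have $x_1\re\zeta_1\leq d^2/4+|x'|^2/8+2\eps^2R^2$. This is checked separately in the three cases $x_1\leq0$, $0<x_1\leq\eps|x'|$ and $x_1\geq2R$. The last term in \eqref{dual} is therefore at most $CR^{1/2}e^{C(\eps'+\eps^2)R^2}$.

The commutator $[P',\chi]g$ is the product of $g$ by a combination of $\chi''$ and $\chi'$. The coefficient of $\chi''$ is a bounded constant, and that of $\chi'$ is a bounded linear form in $(x,\zeta)$. We split it as $g_1+g_2$, according to the two terms defining $\chi$. The function $g_1$ is supported in $\{-1\leq x_1\leq0\}$, so that $\|g_1\|\leq CRe^{C\eps'R^2}$. The function $g_2$ is the product of $e^{-(x_1-R)^2/2}g(s,x)$ by an affine function bounded by $C(R+|x|)$. Since
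\[
\re\langle\zeta,x+iw\rangle\leq Cc_*R^2+\tfrac1{16}|x-Re_1|^2+|w|^2,
\]
we get $\|g_2\|_{R,1/8}\leq CRe^{C(c_*+\eps')R^2}$. We fix $c_*$ with $Cc_*\leq\delta$. By assumption, we then have $|(f(t+s),g_2)|\leq CRe^{C\eps'R^2}$. Altogether,
\[
|G(\zeta)|\leq C(1+\Lambda)R\exp\Big(\Big(\frac1{a_0\Lambda}+C\eps'+C\eps^2\Big)R^2\Big).
\]
We obtain \eqref{Gsect} by choosing successively $\Lambda$ large, $\eps'$ small, $\eps$ small and $R$ large.

\medskip
\noindent\emph{Step 2}: By \eqref{Gtriv}, for large $R$ we have $|G|\leq e^{\eps_1R^2}$ when $\re\zeta_1=0$, and $|G|\leq e^{R^2}$ when $|\zeta_1|\leq c_*R$. The two sectors $\vartheta\leq\pm\arg\zeta_1\leq\pi/2$ have opening $\pi/\beta$ with $\beta>2$. Lemma~\ref{lemPL} and \eqref{Gsect} give
\[
\log|G(\zeta)|\leq\eps_1R^2+2R^2\Big(\frac{|\zeta_1|}{c_*R}\Big)^\beta\quad\text{for }\re\zeta_1\geq0,\ |\zeta_1|,|\zeta'|\leq c_*R .
\]
We fix $M\geq4$ such that $5/\sqrt M\leq c_*$ and $2c_*^{-\beta}(5/\sqrt M)^{\beta-2}\leq1/8$. We then take $\eps_1=1/(36M^2)$, which determines $\eps$. It follows that
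\begin{equation}\label{Gfin}
\log|G(\zeta)|\leq\frac{r^2}{36}+\frac{|\zeta_1|^2}{8}\quad\text{for }\re\zeta_1\geq0,\ |\zeta|\leq\frac{5R}{\sqrt M}.
\end{equation}

\medskip
\noindent\emph{Step 3}: Let $\|g\|_{r,1/3}\leq1$, and write $g=e^{-\langle x',x'\rangle/4+2rx_1/3}h$. Then
\[
|h(x+iw)|\leq e^{-r^2/3-|x|^2/12+|w|^2},\qquad\text{hence}\qquad|\widehat h(\xi)|\leq Ce^{-r^2/3-|\xi|^2/4}.
\]
By Fourier inversion,
\[
(f(t),\chi g)=(2\pi)^{-n}\int\widehat h(\xi)\,G\big(\tfrac23re_1+i\xi\big)d\xi .
\]
In this integral, $\log|G|\leq r^2/12+|\xi|^2/8$. This follows from \eqref{Gfin} if $|\xi|\leq4R/\sqrt M$. Otherwise it follows from \eqref{Gtriv}, which gives $\log|G|\leq2R^2/M$ for large $R$. Hence $|(f(t),\chi g)|\leq Ce^{-r^2/4}$.

Finally, $|1-\chi|\leq e^{-R^2/8}$ for $0\leq x_1\leq2r$, and the $L^2$ norm of $g$ on $\{|x_1-r|\geq r\}$ is at most $Ce^{-r^2/4}$. So $|(f(t),g)|\leq Ce^{-r^2/4}$, which proves the lemma for $R_0$ large.
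\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}

We first check that $\omega_\eta$ is $\eta$-thick. It contains $\{|x_n|>\eta(0)(1+|x_1|)\}$, so \eqref{thick} holds with $\rho(x)=C(1+|x|)$ and a constant $\gamma$. This is enough if $\inf\eta>0$, and it takes care of bounded $x$ in any case.

Assume now that $\eta\to0$, and let $\ell(r)=(1+r)\eta(r)$. By slow variation, $\ell(r)\to\infty$ and $\ell(s)\leq C_1\ell(r)$ for $s\leq2r$. For large $|x|$, take $\rho=2C_1\ell(|x|)\leq|x|$. The points $y$ of $B(x,\rho)\setminus\omega_\eta$ satisfy $|y_n|\leq\rho/2$, and this slab misses a fixed proportion of the ball. So $\omega_\eta$ is $\eta$-thick, and $(i)$ follows from Theorem~\ref{thmA}.

To prove $(ii)$, suppose that the integral diverges and that $e^{-|x|^2}$ is steered to zero in time $T$. Extend the solution $f$ and the control $u$ by zero for $t\geq T$. Multiply them by a positive constant so that $\|f(t)\|\leq1$ and $\int\|u\|dt\leq1$. The coefficient $a=Q_{11}$ has a positive real part, because $e_1\in\Ran Q_1$. Let $s_0,M,\eps$ be given by Lemmas~\ref{lemtime} and~\ref{lemscale}.

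\medskip
\noindent\emph{Step 1}: We rescale $f$ into $(\eps,\cdot)$-trajectories. Let $j_i$ be the smallest $j$ with $e_i\in\V_j$, so that $j_1=0$ and $j_n=\kappa$. The ranges of $Q_2$ and $B_1$ lie in $\V_0$, and $B_2\V_j\subset\V_{j+1}$. Therefore $Q_{il}=0$ unless $j_i=j_l=0$, and $B_{il}=0$ unless $j_i\leq j_l+1$.

For $L\geq1$, $c_1>0$ and $R\geq1$, set
\[
\tau=\tau(R)=c_1\eta(2R)^{1/\kappa},\qquad \lambda_1=\tau^{1/2},\qquad \lambda_i=L^{j_i+1}\tau^{j_i+1/2}\quad(i\geq2).
\]
Let $D_R=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$ and $\tilde R=R/\sqrt\tau$. The function
\[
f_R(t,x)=(\det D_R)^{1/2}f(\tau t,D_Rx)
\]
solves a controlled equation with symbol $\tilde q=\tau q(D_Rx,D_R^{-1}\xi)$. The $L^\infty_tL^2_x$ norm of the solution and the $L^1_tL^2_x$ norm of the source are unchanged. The matrices of $\tilde q$ have entries
\[
\frac{\tau Q_{il}}{\lambda_i\lambda_l},\qquad\frac{\tau\lambda_l B_{il}}{\lambda_i},\qquad\tau\lambda_i\lambda_lV_{il}.
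\]
If $\tau\leq L^{-\kappa-2}$, then $\lambda_i\leq1$ for all $i$, and all these entries are $O(1/L)$, except for $\tilde Q_{11}=a$. We fix $L$ so that the coefficients of $\tilde q-a\xi_1^2$ are at most $\eps$. We then fix $c_1$ so that $\tau\leq\min(L^{-\kappa-2},\delta/4)$ for all $R$, and $L^{\kappa+1}c_1^\kappa\leq\eps$.

If $0<x_1<2\tilde R$ and $|x'|<x_1/\eps$, the point $y=D_Rx$ satisfies $0<y_1<2R$ and $|y_n|\leq\eta(2R)y_1$. So $y\notin\omega_\eta$. Hence $f_R$ is an $(\eps,\tilde R)$-trajectory.

\medskip
\noindent\emph{Step 2}: We iterate over the scales. Let $\mathcal A(R,t_1)$ be the assertion
\[
\forall t\geq\max(t_1,0),\quad N_{\tilde R,1/8}\big(f_R(t/\tau(R))\big)\leq e^{-\delta\tilde R^2}.
\]
We claim that, for all large $R$,
\begin{equation}\label{induct}
\mathcal A(MR,t_1)\ \Longrightarrow\ \mathcal A\big(R,t_1-s_0\tau(MR)\big).
\end{equation}
Indeed, let $r=R/\sqrt{\tau(MR)}\geq\tilde R$. Lemmas~\ref{lemscale} and~\ref{lemtime}, applied to $f_{MR}$, give
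\[
N_{r,1/9}\big(f_{MR}(t/\tau(MR))\big)\leq e^{-2\delta r^2}\quad\text{for }t\geq\max\big(t_1-s_0\tau(MR),0\big).
\]
The matrix $J=D_{MR}^{-1}D_R$ maps $\tilde Re_1$ to $re_1$, and $\det J\geq1$. As $\eta$ is slowly varying, $J$ tends to the identity when $R\to\infty$. For large $R$, we thus have $\|g\circ J^{-1}\|_{r,1/9}\leq\|g\|_{\tilde R,1/8}$. Now \eqref{induct} follows from the identity
\[
\big(f_R(t/\tau(R)),g\big)=(\det J)^{-1/2}\big(f_{MR}(t/\tau(MR)),g\circ J^{-1}\big).
\]

The assertion $\mathcal A(M^kR,T)$ is true for every $k$, because $f$ vanishes after time $T$. The divergence of the integral means that $\sum_k\tau(M^kR)=\infty$. Finitely many applications of \eqref{induct} therefore give $\mathcal A(R,0)$ for every large $R$.

\medskip
\noindent\emph{Step 3}: Test $\mathcal A(R,0)$ at $t=0$ against $e^{-|x-\tilde Re_1|^2/2}$. The integrand is positive, and we keep only the ball $B(\tilde Re_1,1)$. Since $\lambda_i\leq1$ and $\tau\leq\delta/4$, we obtain, for some fixed $N$,
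\[
c\,\tau^Ne^{-(R+1)^2}\leq e^{-\delta R^2/\tau}\leq e^{-2R^2}e^{-\delta/(2\tau)}\leq C\tau^Ne^{-2R^2}.
\]
This is false for large $R$, and Theorem~\ref{thmB} is proved. \qed

\section{Proof of null-controllability in dimension one}\label{secC}

Let $n=1$ and assume \eqref{N}. The coefficient $Q$ is not zero: otherwise $q$ would have a sectorial principal part with $\V_j=\{0\}$ for all $j$. As $q$ and $\overline q$ play the same role, it is enough to prove \eqref{obs} for $g(t)=e^{-tP}g_0$, and for small $T$. Let $I=[T/3,2T/3]$. By Section~\ref{seckernel}, $g$ is holomorphic in a neighborhood of $I\times\C$. In this section, the constants $c,C$ depend only on $q$ and $T$.

We solve the equation sideways and use Gevrey cutoffs in time, as in the flatness approach of \cite{MRR}. The additional ingredient is a reproducing formula whose cost is polynomial in the inverse of the measure of the observation set.

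\subsection{A reproducing formula}

\begin{proposition}\label{proprep}
Let $x\in\R$ and $L\geq1$. Let $E\subset[x-L,x+L]$ have positive measure, and set $A=L(L+|x|)+\log_+(1/|E|)$. There are functions $h_j\in L^2(E)$, $j\geq0$, independent of $g$, such that
\[
\|h_j\|_{L^2(E)}\leq e^{CA}\frac{(CL)^{2j}}{(2j)!},\qquad
g(t,x)=\sum_{j\geq0}\int_Eh_j(y)\,(-\partial_t)^jg(t,y)\,dy,
\]
with uniform convergence for $t\in I$.
\end{proposition}

\begin{proof}
For $\lambda\in\C$, let $w_1(\lambda,y)$ and $w_2(\lambda,y)$ be the solutions of $Pw=\lambda w$ with Cauchy data $(1,0)$ and $(0,1)$ at $y=x$. They are entire in $(\lambda,y)$. Set
\[
\mu=L+|x|+\sqrt{|\lambda|},\qquad \psi(\lambda)=A+L\sqrt{|\lambda|}\geq L\mu .
\]
Let $w=\alpha_1w_1+\alpha_2w_2$ with $|\alpha|=1$, and let $\mathcal E=|w|+|w'|/\mu$. For $|y-x|\leq L$, the equation gives $|w''|\leq C\mu^2\mathcal E$. By Gronwall's lemma, $e^{-CL\mu}\leq\mathcal E\leq e^{CL\mu}$ on $[x-L,x+L]$.

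Choose a subinterval $J$ of length $c/\mu\leq1$ such that $E'=E\cap J$ has measure at least $|E|/(CL\mu)$. Let $\mathcal E_0$ be the value of $\mathcal E$ at some point of $J$. At this point, either $|w|\geq\mathcal E_0/2$ or $|w'|\geq\mu\mathcal E_0/2$. If $c$ is small, then either $|w|\geq\mathcal E_0/4$ on $J$, or $|w(y)-w(y')|\geq\mathcal E_0|y-y'|/4$ on $J$. In both cases, $|w|\geq\mathcal E_0|E'|/16$ on at least half of $E'$. It follows that
\[
e^{-C\psi}\leq\|w\|_{L^2(E)}\leq e^{C\psi}.
\]

Consider the entire function $G(\lambda)=w_1\otimes w_2-w_2\otimes w_1$, with values in $L^2(E\times E)$. Its squared norm is twice the Gram determinant of $(w_1,w_2)$ in $L^2(E)$, so $e^{-C\psi}\leq\|G\|\leq e^{C\psi}$. Lemma~\ref{lemdiv} provides an entire function $H(\lambda)$ with $\iint HG=1$ and $\|H\|\leq e^{C\psi}$. Then
\[
h(\lambda,y)=\int_E\big(H(\lambda;y,y')-H(\lambda;y',y)\big)w_2(\lambda,y')\,dy'
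\]
satisfies
\begin{equation}\label{bezout}
\int_Ehw_1\,dy=1,\qquad\int_Ehw_2\,dy=0,\qquad\|h(\lambda)\|_{L^2(E)}\leq e^{C\psi(\lambda)} .
\end{equation}
Write $h=\sum_j\lambda^jh_j$. The Cauchy estimates on the circles $|\lambda|=(j/L)^2$ give the stated bound on $h_j$.

In the same way, the Taylor coefficients of $w_1$ and $w_2$ in $\lambda$ are bounded by $C_y^{j+1}/(2j)!$, with $C_y$ locally bounded for $y\in\C$. In such series one may substitute $\lambda=-\partial_t$. This gives operators on holomorphic functions of $t$, and products of series correspond to compositions. We have
\[
g(t,y)=w_1(-\partial_t,y)\,g(t,x)+w_2(-\partial_t,y)\,\partial_yg(t,x).
\]
Indeed, both sides are holomorphic solutions of $(\partial_t+P)g=0$ with the same Cauchy data on the non-characteristic line $y=x$. It remains to apply $h(-\partial_t,y)$, integrate over $E$ and use \eqref{bezout}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

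The necessity was proved in Section~\ref{secgauss}. For the sufficiency, let $0<\eps<1$, to be chosen later. By \eqref{N}, there is $L_\eps\geq1$ such that, with $L(x)=\eps|x|+L_\eps$, the set $E=\omega\cap[x-L(x),x+L(x)]$ has measure at least $e^{-\eps x^2-L_\eps}$ for every $x\in\R$. The corresponding quantity $A(x)$ of Proposition~\ref{proprep} satisfies
\begin{equation}\label{Abound}
L(x)^2\leq A(x)\leq C\eps x^2+C_\eps .
\end{equation}

Let $\sum_{k\in\mathbb Z}\chi(x-k)=1$ be a smooth partition of unity, with $\chi$ supported in $(-1,1)$. With the cutoffs $\theta_\Lambda$ of Lemma~\ref{lemcut} and a constant $C_1\geq1$, define
\[
\Theta(t,x)=\sum_{k\in\mathbb Z}\chi(x-k)\,\theta_{C_1L(k)}(t).
\]
Given $v\in L^2(\R)$ with $\|v\|=1$, let $z(t,x)=\int K_{T-t}(y,x)v(y)dy$. This function solves $\partial_tz=P'z$, where $P'$ is the transpose of $P$, and $(g(t),z(t))=(g(T),v)$. The bound \eqref{K2} for complex times and the Cauchy estimates give
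\[
|\partial_t^jz|+|\partial_t^j\partial_xz|\leq C^{j+1}j!\,e^{-cx^2},\qquad t\in I .
\]

The function $S=(\partial_t\Theta)z-[P',\Theta]z$ vanishes for $t\notin I$. For $|x-k|<1$, we have $L(x)/2\leq L(k)\leq2L(x)$. Moreover, $C^jj!\leq e^{C\Lambda^2}(j!)^2\Lambda^{-2j}$ for every $\Lambda>0$. By Leibniz' rule and Lemma~\ref{lemcut},
\begin{equation}\label{Sbound}
|\partial_t^jS(t,x)|\leq C\,e^{-cx^2+CC_1^2L(x)^2}(j!)^2\Big(\frac{C}{C_1L(x)}\Big)^{2j}.
\end{equation}
We fix $C_1$ large, depending only on $q$ and $T$. Insert the formula of Proposition~\ref{proprep} into $\int_ISg\,dt$ and integrate by parts in time. Since $(j!)^2\leq(2j)!$, we obtain
\begin{align*}
\Big|\int_IS(t,x)g(t,x)dt\Big|&\leq\sum_{j\geq0}\|h_j\|_{L^2(E)}\sup_{t\in I}|\partial_t^jS(t,x)|\int_I\|g(t)\|_{L^2(\omega)}dt\\
&\leq Ce^{CA(x)-cx^2}\int_I\|g(t)\|_{L^2(\omega)}dt .
\end{align*}
By \eqref{Abound}, we can choose $\eps$ so small that this bound and \eqref{Sbound} both have Gaussian decay in $x$. Finally, $\frac d{dt}(g,\Theta z)=(g,S)$, so that
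\[
|(g(T),v)|=\Big|\int_\R\int_IS(t,x)g(t,x)\,dt\,dx\Big|\leq C_\eps'\int_I\|g(t)\|_{L^2(\omega)}dt .
\]
Taking the supremum over $v$ proves the observability estimate. \qed

\section{Application: Ornstein-Uhlenbeck and Fokker-Planck equations in weighted spaces}\label{secapp}

Let $\mathsf Q\geq0$ and $\mathsf B$ be real matrices satisfying the Kalman rank condition, with the spectrum of $\mathsf B$ in $\{\re z<0\}$. Let $k$ be the smallest integer such that $[\mathsf Q^{1/2},\mathsf B\mathsf Q^{1/2},\dots,\mathsf B^k\mathsf Q^{1/2}]$ has rank $n$. Denote by $\varrho$ the centered Gaussian density with covariance $\mathsf Q_\infty=\int_0^\infty e^{s\mathsf B}\mathsf Qe^{s\mathsf B^T}ds$.

\begin{corollary}
Consider the Ornstein-Uhlenbeck equation
\[
\partial_tf-\tfrac12\Tr(\mathsf Q\nabla^2f)-\langle\mathsf Bx,\nabla f\rangle=u\mathbf 1_\omega\quad\text{in }L^2(\varrho\,dx),
\]
or the Fokker-Planck equation
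\[
\partial_tf-\tfrac12\Tr(\mathsf Q\nabla^2f)+\operatorname{div}(f\,\mathsf Bx)=u\mathbf 1_\omega\quad\text{in }L^2(\varrho^{-1}dx),
\]
with controls in the same weighted space. If $(D_k)$ holds, the equation is null-controllable from every $\eta$-thick set in any positive time. For slowly varying $\eta$, this condition is also necessary.
\end{corollary}

\begin{proof}
By \cite[Sections~5 and~6]{BP}, multiplication by $e^{t\Tr(\mathsf B)/2}\varrho^{\pm1/2}$ transforms these equations into \eqref{syst}, with the symbols
\[
\tfrac12|\mathsf Q^{1/2}\xi|^2+\tfrac18|\mathsf Q^{1/2}\mathsf Q_\infty^{-1}x|^2\mp i\big\langle\big(\tfrac12\mathsf Q\mathsf Q_\infty^{-1}+\mathsf B\big)x,\xi\big\rangle,
\]
and these symbols have zero singular spaces. The transformation preserves supports, and the principal parts are real. Since $\mathsf Q\mathsf Q_\infty^{-1}$ has its range in $\Ran\mathsf Q$, the spaces $\V_j$ are those generated by $\mathsf Q$ and $\mathsf B$. Hence $\kappa=k$, and Theorem~\ref{thmA} and Corollary~\ref{corthr} apply.
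\end{proof}

The same argument applies to the chain of two oscillators of \cite[Section~7]{BP}. There the noise passes from the heat baths to the velocities and then to the positions, so $\kappa=2$. Gaps of size $|x|/\log^\beta|x|$ are therefore admissible if and only if $\beta>2$.

\section{Appendix}\label{app}

\subsection{Two facts on holomorphic functions}

\begin{lemma}\label{lemPL}
Let $h$ be holomorphic near a closed circular sector with vertex $0$, radius $W$ and opening $\pi/\beta$, where $\beta\geq1$. If $\log|h|\leq A$ on the two radii and $\log|h|\leq A+A'$ on the arc, with $A'\geq0$, then $\log|h(z)|\leq A+2A'(|z|/W)^\beta$ in the sector.
\end{lemma}

\begin{proof}
After a rotation, $z\mapsto(z/W)^\beta$ maps the sector onto the upper half of the unit disc. There, the harmonic measure of the arc is $\frac2\pi\arg\frac{1+z}{1-z}\leq2|z|$.
\end{proof}

\begin{lemma}[Kovrijkine {\cite[Lemma~1]{Ko}}]\label{lemKov}
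Let $h$ be holomorphic in $\{|z|<5\}$, with $|h(0)|\geq1$ and $|h|\leq\mathcal M$ on $\{|z|\leq4\}$. If $E\subset[0,1]$ has positive measure, then
\[
\sup_{[0,1]}|h|\leq(C/|E|)^{\log\mathcal M/\log2}\sup_E|h|,
\]
where $C$ is an absolute constant.
\end{lemma}

\subsection{The Lebeau-Robbiano method with Gaussian weights}\label{appLR}

We prove Theorem~\ref{thmLR}. By contractivity, we may assume that $T\leq t_0\leq1$. We absorb the constant $K$ into $\eta$, and we set $\ell(x)=\rho(x)\log(e/\gamma(x))$ and $\Gamma=2\cdot4^m$.

\medskip
\noindent\emph{Step 1}: We show that there is $\eps\in(0,1/4]$ with the following property. Let $0<\tau\leq t_0$, and let $\phi(x)=b(R^2+|x|^2)$ satisfy
\begin{equation}\label{hypphi}
\tau^{2-p}\leq b\leq\eps\tau^{-p},\qquad bR^2\geq\log(e/\tau),\qquad\forall x\in\R^n,\ \ \ell(x)^2\leq\eps^2\tau^m\phi(x).
\end{equation}
Then, for every bounded $g\in L^2(\R^n)$, the function $v=U(\tau)g$ satisfies
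\begin{equation}\label{onestep}
\|e^{-\phi}v\|_{L^\infty}\leq\|v\|_{L^2(\omega)}+\tfrac12\|e^{-\Gamma\phi}g\|_{L^\infty}.
\end{equation}
The constants $C$ in this step do not depend on $\eps,\tau,b,R$.

By \eqref{K2}, the maximum $M=\|e^{-\phi}v\|_{L^\infty}$ is attained at some point $x_0$. We may assume that $M>0$ and $|g|\leq2Me^{\Gamma\phi}$, since otherwise \eqref{onestep} is clear. We have $\Gamma\phi(y)\leq2\Gamma\phi(x)+2\Gamma b|x-y|^2$. If $4\Gamma\eps\leq c_0$, then \eqref{K1} and the first two conditions in \eqref{hypphi} give
\begin{equation}\label{complexbd}
|v(x+iw)|\leq M\exp\big(C\tau^{-m}|w|^2+C\phi(x)\big).
\end{equation}

Let $\phi_0=\phi(x_0)\geq1$, $W=(\tau^m\phi_0)^{1/2}$, $\rho=\rho(x_0)$, $\gamma=\gamma(x_0)$ and $\Lambda=\log(e/\gamma)$. By \eqref{hypphi},
\[
bW^2\leq\phi_0,\qquad \rho\Lambda\leq\eps W,\qquad\Lambda\leq\eps\phi_0 .
\]
As $\sqrt\phi$ is $\sqrt b$-Lipschitz, we have $\phi\leq4\phi_0$ on $B(x_0,W)$ and $\phi\geq\phi_0/4$ on $B(x_0,\rho)$.

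By Chebyshev's inequality and \eqref{thick}, there is a subset of $B(x_0,\rho)$ of relative measure at least $\gamma/2$ on which
\begin{equation}\label{cheb}
|v|\leq\Big(\frac{2}{\gamma|B(x_0,\rho)|}\Big)^{1/2}\|v\|_{L^2(\omega)}\leq e^{C\Lambda}\|v\|_{L^2(\omega)} .
\end{equation}
Using polar coordinates, we find a unit vector $e$ and a set $E\subset[0,1]$ with $|E|\geq\gamma/(2n)$ such that \eqref{cheb} holds at $x_0+s\rho e$ for all $s\in E$.

Extend $\phi$ to $\C^n$ as a polynomial, and consider the entire function
\[
h(z)=M^{-1}e^{-\phi(x_0+ze)}v(x_0+ze).
\]
We have $|h(0)|=1$ and $|h|\leq1$ on $\R$. By \eqref{complexbd}, $\log|h|\leq C\phi_0$ for $|z|\leq W$. Lemma~\ref{lemPL}, applied in the two half-discs, gives
\[
\log|h(z)|\leq C\phi_0\frac{\rho}{W}\leq\frac{C\eps\phi_0}{\Lambda}\qquad\text{for }|z|\leq4\rho .
\]
We apply Lemma~\ref{lemKov} to $z\mapsto h(\rho z)$. Since $\log(C/|E|)\leq C\Lambda$, it follows that
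\[
1\leq e^{C\eps\phi_0}\sup_{s\in E}|h(\rho s)|\leq M^{-1}e^{C\eps\phi_0-\phi_0/4}\|v\|_{L^2(\omega)} .
\]
For $\eps$ small, we conclude that $M\leq\|v\|_{L^2(\omega)}$. This proves \eqref{onestep}.

\medskip
\noindent\emph{Step 2}: We choose the time steps and the weights. For $R\geq1$, let
\[
\bar\eta(R)=\eta(\sqrt R)+\frac{2\eta(0)}{\sqrt R}.
\]
This function is non-increasing and satisfies \eqref{Dini}. Distinguishing the cases $|x|\leq\sqrt R$ and $|x|\geq\sqrt R$, we see that $\ell(x)\leq\bar\eta(R)(R+|x|)$ on $\R^n$.

Fix $\tau_0>0$ with $\tau_0\leq\min(T/16,\sqrt\eps,c_{T/4}/2)$. Let $R_k=2^{mk}R_0$, where $R_0$ is large.
\begin{itemize}
\item If $\nu\geq1$, set $d_k=\big(2\bar\eta(R_k)/(\eps\tau_0)\big)^{1/\nu}$. By \eqref{Dini}, $\sum_kd_k\leq\tau_0$ when $R_0$ is large.
\item If $\nu=0$, set $d_k=0$. By \eqref{Dini}, $2\bar\eta(R_0)\leq\eps\tau_0$ when $R_0$ is large.
\end{itemize}
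Define $\tau_{k+1}=\max(\tau_k/2,d_{k+1})$. In both cases,
\[
\frac{\tau_k}2\leq\tau_{k+1}\leq\tau_k,\qquad\sum_{k\geq0}\tau_k\leq4\tau_0\leq\frac T4,\qquad2\bar\eta(R_k)\leq\eps\tau_0\tau_k^\nu .
\]

Let $b_k=\tau_0^2\tau_k^{-p}$ and $\phi_k(x)=b_k(R_k^2+|x|^2)$. We check \eqref{hypphi} for $(\tau_k,\phi_k)$. The first condition holds because $\tau_k^2\leq\tau_0^2\leq\eps$. The second one holds for large $R_0$, because $b_kR_k^2\geq2^kb_0R_0^2$ and $\log(e/\tau_k)\leq\log(e/\tau_0)+k$. The third one follows from
\[
\ell(x)^2\leq\frac{2\bar\eta(R_k)^2}{b_k}\phi_k(x)\leq\eps^2\tau_k^{2\nu+p}\phi_k(x)=\eps^2\tau_k^m\phi_k(x).
\]
Moreover, $\phi_{k+1}\leq\Gamma\phi_k$ and $b_0\leq\tau_0\leq c_{T/4}/2$.

\medskip
\noindent\emph{Step 3}: Let $g\in L^2(\R^n)$ and $s\in[T/2,3T/4]$. Set $s_k=\sum_{j<k}\tau_j$ and
\[
M_k=\|e^{-\phi_k}U(s-s_k)g\|_{L^\infty}.
\]
Since $s-s_k\geq T/4$, the sequence $(M_k)$ is bounded, by \eqref{K2}. By \eqref{onestep},
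\[
M_k\leq\|U(s-s_k)g\|_{L^2(\omega)}+\tfrac12M_{k+1}.
\]
On the other hand, \eqref{K2} and $b_0\leq c_{T/4}/2$ imply that $\|U(T)g\|\leq\|U(T/4)U(s)g\|\leq C_TM_0$. Therefore,
\[
\|U(T)g\|\leq C_T\sum_{k\geq0}2^{-k}\|U(s-s_k)g\|_{L^2(\omega)} .
\]
Integrating over $s\in[T/2,3T/4]$ completes the proof of Theorem~\ref{thmLR}. \qed

\subsection{A division lemma}

The next lemma is a Hilbert-valued version of H\"ormander's theorem on generators of rings of entire functions \cite{Ho67}, with the same proof. We use the following result \cite[Theorem~4.4.2]{Ho90}. If $\varphi$ is subharmonic on $\C$ and $\int|f|^2e^{-\varphi}<\infty$, then $\bar\partial w=f$ has a solution with
\[
\int_\C|w|^2e^{-\varphi}(1+|\lambda|^2)^{-2}\leq\int_\C|f|^2e^{-\varphi}.
\]

\begin{lemma}\label{lemdiv}
Let $\psi(\lambda)=A+L\sqrt{|\lambda|}$ with $A\geq L\geq1$. Let $G$ be an entire function with values in a separable space $L^2(Y)$, such that $e^{-\psi}\leq\|G\|\leq e^{\psi}$. Then there is an entire function $H$ with values in $L^2(Y)$ such that $\int_YHG=1$ and $\|H\|\leq e^{C\psi}$, where $C$ is an absolute constant.
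\end{lemma}

\begin{proof}
We take coordinates in a real orthonormal basis. Let $H^0=\overline G/\|G\|^2$, so that $\sum_jH_j^0G_j=1$ and $\sum_jG_j\bar\partial H^0_j=0$. We have $\psi(\lambda+z)\leq2\psi(\lambda)$ for $|z|\leq1$. By the Cauchy estimates, the antisymmetric matrix
\[
f_{ij}=H_j^0\,\bar\partial H^0_i-H^0_i\,\bar\partial H^0_j
\]
thus satisfies $\sum_{i,j}|f_{ij}|^2\leq e^{C\psi}$.

For $i<j$, solve $\bar\partial w_{ij}=f_{ij}$ with the subharmonic weight $\varphi=(C+1)\psi$. Set $w_{ji}=-w_{ij}$, $w_{ii}=0$ and $H_i=H_i^0-\sum_jw_{ij}G_j$. Then $\bar\partial H=0$, and $\sum_iH_iG_i=1$ by antisymmetry. Moreover, $\int_\C\|H\|^2e^{-C'\psi}\leq C'$ for an absolute constant $C'$. The mean value inequality on unit discs gives the pointwise bound.
\end{proof}

\subsection{Gevrey cutoff functions}

\begin{lemma}\label{lemcut}
Let $T>0$. For every $\Lambda\geq1$, there is a smooth function $\theta_\Lambda:\R\to[0,1]$, equal to $0$ for $t\leq T/3$ and to $1$ for $t\geq2T/3$, such that
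\[
\forall j\geq0,\quad|\theta_\Lambda^{(j)}|\leq e^{C\Lambda^2}(j!)^2\Lambda^{-2j},
\]
where $C$ depends only on $T$.
\end{lemma}

\begin{proof}
We use the classical construction of \cite[Theorem~1.3.5]{Ho83}. Let $N=\lceil12\Lambda^2/T\rceil$ and $a_k=\frac T6\min(1/N,N/k^2)$ for $k\geq1$, so that $\sum_ka_k\leq T/3$. Convolve $\mathbf 1_{[T/3,\infty)}$ with all the functions $a_k^{-1}\mathbf 1_{[0,a_k]}$. The resulting function has the required values, and
\[
|\theta_\Lambda^{(j)}|\leq\frac{2^j}{a_1\cdots a_j}=\Big(\frac{12}{TN}\Big)^j(j!)^2\prod_{k\leq\min(j,N)}\frac{N^2}{k^2}\leq e^{2N}(j!)^2\Lambda^{-2j}.\qedhere
\]
\end{proof}

\end{document}
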